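# A Short Proof of Vanishing Delay in Expander Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ queues and $n$ servers joined by a bipartite expander graph of maximum degree $d_n$. Tsitsiklis and Xu proved that, when $\ln n\ll d_n\ll n$, a policy based on batching keeps the expected queueing delay of order $\ln n/d_n$, uniformly over arrival rates that may be as large as a constant multiple of $d_n$. We give a short proof of their theorem, for the same graphs and the same arrival rates. It consists of one counting inequality and one drift computation, using a quadratic Lyapunov function that Neely introduced for wireless scheduling. The proof also gives more: the delay is of order $1/d_n$, no growth condition on $d_n$ is needed, and the policy is the greedy rule that serves a longest connected queue. This answers two of the three questions that Tsitsiklis and Xu posed about the Expander architecture.

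## 1. Introduction

In many service systems, each server can handle only a few of the demand types, and the demand rates are not known when the system is built. A data center stores each file on a few machines, and a call center trains each agent in a few skills. Tsitsiklis and Xu [TX17] showed that such a system can nevertheless be both robust and fast, provided that the graph of compatible queue-server pairs is an expander. Their proof designs a special policy and analyzes it in several probabilistic stages. Is that machinery needed? We show that it is not: the most obvious policy works, and its analysis takes about a page.

**Benefits of a Large Neighborhood.** Consider first a single queue with arrival rate $\lambda$ and with $\beta>\lambda$ unit-rate exponential servers of its own. While some job is waiting, all $\beta$ servers are busy, so waiting jobs enter service at rate $\beta$. The expected wait is therefore at most $1/(\beta-\lambda)$.

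In a network with $n$ shared servers, at most $n/\beta$ queues can be drained at this rate simultaneously. An expander comes close to this limit: *any* set of up to $k$ queues, with $k\beta$ close to $n$, has at least $\beta$ neighboring servers per queue. If more than $k$ queues are nonempty, then nearly all servers are fetching jobs, and the total backlog falls quickly. One Lyapunov function captures both situations.

**Preview of Main Results.** We prove that the greedy policy has expected delay at most $c/d_n$, for every graph and every arrival rate vector covered by the main theorem of [TX17], with $c$ depending only on the traffic intensity (Theorem 3.2).

### 1.1. Related Research

The result that we reprove is Theorem 3.4 in the arXiv version of [TX17], and we know of no proof other than the original one. That proof groups jobs into batches and keeps the servers synchronized with dummy jobs. Two Chernoff estimates show that a batch is well spread and that a random subgraph of the expander still expands. An integral flow then assigns the batch to servers, and Kingman's bound is applied to a GI/GI/1 queue that dominates the queue of batches. None of these steps is used here. The greedy policy is also discussed in [TX17], where it performs well in simulations and its analysis is left open.

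On the technical side, the closest work is that of Neely [Nee09]. He studies the longest-connected-queue policy of Tassiulas and Ephremides [TE93] for a single server in discrete time, with randomly varying connections, and bounds the delay independently of the number of queues. We borrow two ideas from him. One is to add a multiple of the squared total backlog to the usual sum of squared queue lengths. The other is to split the analysis according to whether few or many queues are nonempty. Our contribution is to observe that these ideas fit the non-preemptive, many-server model of [TX17], and that expansion turns them into a drift proportional to the degree. The sum over level sets that we use for this purpose is the standard formula for linear optimization over a polymatroid [Edm70], although no polymatroid theory is needed.

Bipartite compatibility constraints have also been studied in load balancing, for instance in [RM20] and [WZS20]. There, the queues are located at the servers and each job is dispatched on arrival, so the model differs from the present one.

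**Organization of the Paper.** Section 2 recalls the model, and Section 3 states the theorem. Section 4 contains the proof, and Section 5 lists some remaining questions. Appendix A verifies Little's law for the particular definition of delay used in [TX17].

## 2. Model and Metrics

### 2.1. Queueing Model and Interconnection Topologies

**The Model.** We follow [TX17]. A bipartite graph $g_n$ joins a set $I$ of $n$ queues to a set $J$ of $n$ servers. We write $\mathcal N(i)$ and $\mathcal N(j)$ for the neighbors of queue $i$ and of server $j$, and $\mathcal N(S)=\bigcup_{i\in S}\mathcal N(i)$ for $S\subset I$.

Jobs arrive at the queues in independent Poisson streams, with rates $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_n)$. Job sizes are exponential with mean 1, and independent of each other and of the arrivals. Servers work at unit rate, and the system starts empty. A job from queue $i$ must be processed, without interruption, by a single server in $\mathcal N(i)$. A scheduling policy decides when a free server starts a job, and which job it takes. It may use the past of the system, but not the sizes of unfinished jobs.

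### 2.2. Performance Metrics

**Arrival Rates.** Fix a traffic intensity $\rho\in(0,1)$. For $u_n>0$, let
$$
\boldsymbol\Lambda_n(u_n)=\Big\{\boldsymbol\lambda\in\mathbb R_+^n:\ \max_i\lambda_i<u_n,\ \ \sum_i\lambda_i\le\rho n\Big\}.
$$
We write $r=\sum_i\lambda_i$ for the total arrival rate, and leave out the trivial case $r=0$.

**Delay.** Let $W_{i,m}$ be the time that the $m$th job of queue $i$ waits before its service begins. The expected average delay is
$$
\mathbb E(W\mid\boldsymbol\lambda,g_n)=\frac1r\sum_{i:\,\lambda_i>0}\lambda_i\,\limsup_{m\to\infty}\mathbb E(W_{i,m}).\tag{1}
$$

### 2.3. Notation

For $q\in\mathbb Z_+^n$, we let $|q|=\sum_i q_i$. The $i$th unit vector is $e_i$. The relation $a_n\ll b_n$ means that $a_n/b_n\to0$.

## 3. Main Result: Delay of the Expander Architecture

Table 1 compares our result with the original one.

| | Degree | Policy | Inputs to the policy | Delay over $\boldsymbol\Lambda_n(u_n)$ |
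|---|---|---|---|---|
| [TX17] | $\ln n\ll d_n\ll n$ | batches and a virtual queue | $g_n$, $\rho$ | $O(\ln n/d_n)$ |
| Theorem 3.2 | any $d_n\le n$ | greedy | $g_n$ | $O(1/d_n)$ |

*Table 1. The expansion parameters and the range of $u_n$ are the same in both rows.*

### 3.1. Preliminaries

**Definition 3.1.** The graph $g_n$ is an *$(\alpha,\beta)$-expander* if $|\mathcal N(S)|\ge\beta|S|$ for every $S\subset I$ with $|S|\le\alpha n$.

We will use the following textbook result (see [Haj15, Chapter 6] or [MT93, Section 4]).

**Foster-Lyapunov Criterion.** *Consider an irreducible continuous-time Markov chain on a countable state space, with bounded total jump rates and generator $\mathcal L$. Let $V$ and $f$ be nonnegative functions whose sublevel sets are finite. If $\mathcal LV\le b-f$ for some constant $b$, then the chain is positive recurrent, and the stationary mean of $f$ is at most $b$.*

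### 3.2. Expander Architecture

**Scheduling Policy.** The *greedy policy* has two rules.

1. A job arriving at queue $i$ starts service at an idle server in $\mathcal N(i)$, if there is one. Otherwise, it waits in queue $i$.
2. When server $j$ finishes a job, it takes the oldest job from a longest queue in $\mathcal N(j)$. If all of these queues are empty, it becomes idle.

The length of a queue counts waiting jobs only. Ties are broken in favor of the lowest index.

**Theorem 3.2 (Delay of Expander Architectures).** *Let*
$$
\hat\rho=\frac1{1+(1-\rho)/8},\qquad\gamma=\sqrt{\hat\rho},\qquad\beta_n=\frac12\cdot\frac{\ln(1/\hat\rho)}{1+\ln(1/\hat\rho)}\,d_n .
$$
*Suppose that $1\le d_n\le n$ and $u_n\le\frac{1-\rho}2\beta_n$. Let $g_n$ be a $(\gamma/\beta_n,\beta_n)$-expander with maximum degree $d_n$.*

1. *Under the greedy policy,*
$$
\sup_{\boldsymbol\lambda\in\boldsymbol\Lambda_n(u_n)}\mathbb E(W\mid\boldsymbol\lambda,g_n)\le\frac{8}{(1-\rho)\beta_n}=\frac c{d_n},
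$$
*where $c=\frac{16}{1-\rho}\big(1+\frac1{\ln(1/\hat\rho)}\big)$ depends only on $\rho$.*
2. *The policy depends only on $g_n$. It uses neither $\boldsymbol\lambda$ nor $\rho$.*

**Remark.** The theorem of [TX17] has the same $\hat\rho$, $\gamma$, $\beta_n$ and $u_n$. It assumes in addition that $\ln n\ll d_n\ll n$, and its delay bound is a constant multiple of $\ln n/d_n$. It is therefore contained in Theorem 3.2. Both theorems take the expander as given. Such graphs exist for all large $n$ whenever $d_n\to\infty$ (cf. Lemma 3.3 of [TX17]), a standard fact that plays no role in the proof.

## 4. Analysis of the Expander Architecture

Until Section 4.5, we fix a graph, numbers $\beta,u>0$, and an integer $k\ge1$, and we assume only that $\lambda_i\le u$ for all $i$ and that
$$
|\mathcal N(S)|\ge\beta|S|\qquad\text{for all }S\subset I\text{ with }|S|\le k.\tag{2}
$$

### 4.1. The Main Idea

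Let $q$ be the vector of queue lengths, and give queue $i$ the weight $q_i+|q|/k$. We will use a quadratic function $V$ whose increment in the $i$th coordinate is essentially this weight. Arrivals add weight at rate at most $(u+r/k)|q|$, and service completions remove weight at rate at least $\beta|q|$. The term $q_i$ accounts for the removal when at most $k$ queues are nonempty, and the term $|q|/k$ accounts for it otherwise.

When $\beta-u-r/k$ is of order $\beta$, it follows that the mean backlog is $O(r/\beta)$. Little's law then gives a delay of $O(1/\beta)$.

### 4.2. The Markov Chain

Under the greedy policy, the pair $X(t)=(Q(t),B(t))$, consisting of the queue lengths and the set of busy servers, is a Markov chain with total jump rate at most $r+n$. We take as its state space the set of states reachable from the empty state.

By (2), every queue has a neighbor. Moreover, every reachable state $(q,B)$ satisfies
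$$
q_i\ge1\quad\Longrightarrow\quad\mathcal N(i)\subset B.\tag{3}
$$
Indeed, a job joins a queue only when all of the neighboring servers are busy, and a server becomes idle only when all of its queues are empty.

It follows that some server is busy whenever the system contains a job. Hence a finite run of service completions leads from any state to the empty state, and the chain is irreducible.

### 4.3. A Counting Inequality

The next lemma is where expansion does its work.

**Lemma 4.1.** *Let $q\in\mathbb Z_+^n$ and $S=\{i:q_i\ge1\}$. For $j\in\mathcal N(S)$, let $M_j=\max_{i\in\mathcal N(j)}q_i$. Then*
$$
\sum_{j\in\mathcal N(S)}\Big(M_j+\frac{|q|}k\Big)\ \ge\ \beta|q| .
$$

*Proof.* If $|S|>k$, we apply (2) to a $k$-element subset of $S$ and obtain $|\mathcal N(S)|\ge\beta k$. The terms $|q|/k$ alone then add up to at least $\beta|q|$.

If $|S|\le k$, then (2) applies to each of the sets $S_l=\{i:q_i\ge l\}\subset S$, for $l\ge1$. A server $j\in\mathcal N(S)$ belongs to $\mathcal N(S_l)$ exactly when $l\le M_j$. Therefore,
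$$
\sum_{j\in\mathcal N(S)}M_j=\sum_{l\ge1}|\mathcal N(S_l)|\ \ge\ \beta\sum_{l\ge1}|S_l|=\beta|q|.\qquad\blacksquare
$$

### 4.4. Backlog and Waiting Time Bounds

**Proposition 4.2.** *Suppose that $\delta=\beta-u-r/k$ is positive. Then $X$ is positive recurrent, and the stationary queue length vector $Q$ satisfies $\mathbb E|Q|\le2r/\delta$.*

*Proof.* Define
$$
V(q)=\sum_i\frac{q_i(q_i+1)}2+\frac1k\cdot\frac{|q|(|q|+1)}2,
$$
and regard it as a function of the state $(q,B)$.

An arrival at queue $i$ occurs at rate $\lambda_i$. It either leaves $q$ unchanged, or increases $V$ by
$$
V(q+e_i)-V(q)=q_i+1+\frac{|q|+1}k\ \le\ q_i+\frac{|q|}k+2 .
$$

Let $S$ and $M_j$ be as in Lemma 4.1. By (3), each server $j\in\mathcal N(S)$ is busy, and so completes a job at rate 1. It then takes a job from a queue $i$ with $q_i=M_j$, which decreases $V$ by
$$
V(q)-V(q-e_i)=M_j+\frac{|q|}k .
$$
A completion at any other server leaves $q$ unchanged.

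Adding these contributions, and using $\lambda_i\le u$ and Lemma 4.1, we obtain
$$
\begin{aligned}
\mathcal LV(q,B)&\le\sum_i\lambda_i\Big(q_i+\frac{|q|}k+2\Big)-\sum_{j\in\mathcal N(S)}\Big(M_j+\frac{|q|}k\Big)\\
&\le\Big(u+\frac rk\Big)|q|+2r-\beta|q|\\
&=2r-\delta|q| .
\end{aligned}
$$
Since $B$ takes finitely many values, both $V$ and $\delta|q|$ have finite sublevel sets. The Foster-Lyapunov criterion, with $f=\delta|q|$ and $b=2r$, gives the result. $\blacksquare$

To pass from backlog to delay, we use Little's law. Because (1) is written in terms of individual jobs rather than long-run averages, we need the following form of it. The proof is a routine renewal argument, and is given in Appendix A.

**Lemma 4.3 (Little's Law).** *If $X$ is positive recurrent and $\mathbb E|Q|<\infty$, then $\lim_{m\to\infty}\mathbb E(W_{i,m})=\mathbb E(Q_i)/\lambda_i$ for every $i$ with $\lambda_i>0$.*

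Queues with $\lambda_i=0$ are always empty. Thus, whenever $\delta>0$, Proposition 4.2 and Lemma 4.3 yield
$$
\mathbb E(W\mid\boldsymbol\lambda,g_n)=\frac{\mathbb E|Q|}{r}\ \le\ \frac2{\beta-u-r/k}.\tag{4}
$$

### 4.5. Completing the Proof of Theorem 3.2

Fix $\boldsymbol\lambda\in\boldsymbol\Lambda_n(u_n)$, and let $\eta=1-\rho$. We take
$$
\beta=\beta_n,\qquad u=u_n,\qquad k=\lfloor\gamma n/\beta\rfloor,
$$
so that (2) is the assumed expansion property. It remains to check that $k\ge1$ and to bound the denominator in (4).

From the definitions, $\gamma\ge\hat\rho\ge1-\eta/8$ and $\beta\le\frac12\ln(1+\eta/8)\,d_n\le\eta n/16$. Hence
$$
k\beta\ \ge\ \gamma n-\beta\ \ge\ (1-\eta/4)\,n,
$$
and in particular $k\ge1$. Since $r\le(1-\eta)n$ and $1-\eta\le(1-\eta/4)(1-3\eta/4)$, we have
$$
\frac rk\ \le\ \frac{1-\eta}{1-\eta/4}\,\beta\ \le\ \Big(1-\frac{3\eta}4\Big)\beta .
$$
Together with $u\le\eta\beta/2$, this gives $\beta-u-r/k\ge\eta\beta/4$. By (4), the delay is at most $8/(\eta\beta)$, which is Part 1. Part 2 holds by the definition of the policy. $\blacksquare$

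## 5. Summary and Future Research

The delay guarantee for the Expander architecture follows from a single drift inequality, in which the graph enters through Lemma 4.1. The resulting bound (4) is non-asymptotic, and applies to any bipartite graph that satisfies (2), as long as $u+r/k<\beta$.

Theorem 3.2 answers the first and third questions at the end of [TX17]: the condition $d_n\to\infty$ suffices for vanishing delay, and the guarantee holds for the greedy policy. Two questions are not settled by our argument.

1. Can the delay be made exponentially small in $d_n$, over the same set of arrival rates? This is the second question of [TX17]. Our drift bound treats every arrival as if it had to wait, so it makes no use of idle servers.
2. Does a bound of order $1/d_n$ hold for general job size distributions? We used the exponential assumption to ensure that every busy server completes jobs at rate 1, regardless of its past.

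## Appendix A. Proof of Lemma 4.3

Successive entrances to the empty state divide the evolution of the system into i.i.d. cycles. Let $T$ be the length of the first cycle, so that $\mathbb E(T)<\infty$. Let $K$ be the number of jobs that arrive at queue $i$ during this cycle, and let
$$
R=\sum_{m=1}^KW_{i,m}=\int_0^TQ_i(t)\,dt .
$$
The cycle formula for the stationary distribution gives $\mathbb E(R)=\mathbb E(T)\,\mathbb E(Q_i)<\infty$. Wald's identity for the Poisson process gives $\mathbb E(K)=\lambda_i\,\mathbb E(T)$.

Discard the cycles with no arrival at queue $i$. The remaining cycles are i.i.d., and distributed as the first cycle conditioned on $K\ge1$. Write $\mathbb E'$ for expectation under this conditioning. Let $p_l$ be the probability that the $l$th job of queue $i$ is the first job of that queue in its cycle, and let $a_h=\mathbb E'\big(W_{i,h}\mathbf 1\{K\ge h\}\big)$. Decomposing according to the position $h$ of the $m$th job within its cycle, we have
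$$
\mathbb E(W_{i,m})=\sum_{h=1}^mp_{m-h+1}\,a_h .
$$

The discrete renewal theorem [Fel68, Chapter XIII] states that, for i.i.d. positive integer steps with an aperiodic distribution and finite mean $\mu$, the probability that some partial sum equals $l$ tends to $1/\mu$ as $l\to\infty$. Here the steps are aperiodic, because with positive probability a cycle consists of a single job, arriving at queue $i$. Thus $p_l\to1/\mathbb E'(K)$.

Since $p_l\le1$ and $\sum_ha_h=\mathbb E'(R)<\infty$, dominated convergence yields
$$
\lim_{m\to\infty}\mathbb E(W_{i,m})=\frac{\mathbb E'(R)}{\mathbb E'(K)}=\frac{\mathbb E(R)}{\mathbb E(K)}=\frac{\mathbb E(Q_i)}{\lambda_i},
$$
where the second equality holds because $R=0$ when $K=0$. $\blacksquare$
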